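\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Per}{\mathbf{P}}
\newcommand{\Cone}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}

\title[Explicit singular isoperimetric regions]{Explicit singular isoperimetric regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Niu, there is a closed Riemannian $8$-manifold whose unique isoperimetric region of half volume has two singular points, both modelled on the Simons cone. We give a short proof that uses only the divergence theorem and the relative isoperimetric inequality. The example is the round $8$-sphere with a polynomial conformal factor, so its metric is real analytic. The same computation proves Niu's theorem in higher dimensions, where the singular set is a sphere.
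\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n+1$, and let $0<v<|M|_g$. An \emph{isoperimetric region} of volume $v$ is a set that attains
\[
\inf\{\Per_g(E)\,:\,E\subset M,\ |E|_g=v\},
\]
where $\Per_g$ is the perimeter. The boundary of such a region $\Omega$ is a smooth hypersurface away from a closed set $\Sing(\partial\Omega)$ of dimension at most $n-7$ \cite{GMT,Mor03}. When $v=|M|_g/2$, the complement of a minimizer is again a minimizer, so \emph{unique} will mean unique up to null sets and complementation.

The model singularities are the Simons cones
\[
\Cone^{p,p}:=\{(x,y)\in\R^{p+1}\times\R^{p+1}:|x|=|y|\},\qquad p\ge3 .
\]
Niu \cite[Theorem 1.1]{Niu} constructed a closed $8$-manifold whose unique isoperimetric region of half volume has two singular points with tangent cone $\Cone^{3,3}$. We prove this theorem in the following explicit form. Throughout, $g_S$ is the round metric of a unit sphere.

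\begin{Theorem}[Dimension eight]\label{thm:main}
On $\Sph^8\subset\{(x,y,z)\in\R^4\times\R^4\times\R\}$ consider the metric
\[
g_\lambda:=\Big(1+\lambda\big(|x|^2-|y|^2\big)^2\Big)\,g_S .
\]
For all large $\lambda$, the set $\Omega=\{|x|<|y|\}$ is the unique isoperimetric region of half volume in $(\Sph^8,g_\lambda)$. Its boundary has exactly two singular points, and at each of them the unique tangent cone is $\Cone^{3,3}$.
\end{Theorem}

\begin{Remark}
The metric $g_\lambda$ is real analytic. This answers the question in \cite[Remark 1.2]{Niu}; we know of no earlier analytic example.
\end{Remark}

The same proof gives the higher dimensional result \cite[Theorem 1.3]{Niu}.

\begin{Theorem}[Higher dimensions]\label{thm:high}
Let $n\ge7$ and $3\le p\le\frac{n-1}{2}$ be integers, and put $k=n-2p-1$. Some smooth closed Riemannian $(n+1)$-manifold has a unique isoperimetric region $\Omega$ of half volume with the following property. The $\frac12$-neighborhood of $\Sing(\partial\Omega)$ is isometric to
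\[
\big(\B^{2p+2}(\tfrac12)\times\Sph^k,\ g_{eucl}+g_S\big),
\]
and the isometry takes $\Sing(\partial\Omega)$ to $\{0\}\times\Sph^k$ and $\partial\Omega$ to $\big(\Cone^{p,p}\cap\B^{2p+2}(\frac12)\big)\times\Sph^k$. If $k=0$, one may read $\Sph^0$ either as two points or, as in \cite{Niu}, as one point.
\end{Theorem}

The proof in \cite{Niu} starts from Smale's singular hypersurfaces \cite{Sma99,Sma00}, whose local minimality rests on the theory of Hardt and Simon \cite{HS}, and attaches a long cylinder to a neighborhood of one of them. The minimizer is then identified by means of regularity theory, a mean curvature bound obtained by blow-up, the monotonicity formula and a homological argument. Marshall-Stevens and Niu \cite{MN1} replaced the attachment by a stretching procedure, which uses the same tools and allows other cones and ambient manifolds. In \cite{MN2} they obtained examples with non-zero mean curvature. We do not reprove these extensions. Our proof needs none of the tools just listed, and it assumes neither the existence of minimizers nor the minimality of the Simons cone.

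\subsection*{Idea of the construction}

Let $f=|x|^2-|y|^2$. An explicit vector field shows that a competitor $E$ can gain on $\Omega$ only by differing from it in one of the two connected sets $\{f>\e\}$ and $\{f<-\e\}$, and that the gain is at most a constant times the volume of the difference there. In these two sets area has weight at least $\lambda\e^2$. The relative isoperimetric inequality and the volume constraint therefore force $E$ to nearly fill one of them and nearly miss the other. The same inequality shows that the remaining difference costs a multiple of $\lambda$ times its volume. For large $\lambda$ the cost exceeds the gain.

Several ingredients come from earlier work. The hypersurface $\{|x|=|y|\}\subset\Sph^8$, and the idea of stabilizing it by a conformal change, are Smale's \cite{Sma99}. Morgan \cite[Section 13.2]{Mor16} suggested that it becomes isoperimetric when the metric is made huge elsewhere, and \cite{MN1} verified this by stretching. Our vector field is a sub-calibration in the sense of De Philippis and Paolini \cite{DPP}, and we keep its divergence as a volume term as De Philippis and Maggi do \cite[Proposition 4.1]{DPM}. It is a variant of the fields used by Liu \cite{Liu19,Liu26}, in the second paper for a curved metric. Zhang \cite{Zha} used calibrations in place of Smale's analysis for the homological problem, and Sternberg and Zumbrun \cite{SZ} made the Simons cone a volume-constrained \emph{local} minimizer in a Euclidean domain. What this note adds is the explicit metric and the direct comparison with all competitors in Section~\ref{sec:main}.

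\section{Preliminaries}

\subsection*{Sets of finite perimeter}

Let $(M,h)$ be a closed Riemannian $(n+1)$-manifold. A set $E$ of finite perimeter has a reduced boundary $\partial^*E$ with outer unit normal $\nu_E$, and $\Per(E)=\cH^n(\partial^*E)$. An open set whose topological boundary has finite $\cH^n$-measure has finite perimeter. We use two textbook facts; see \cite[Chapter 3]{AFP}, whose Euclidean proofs carry over in charts.

\smallskip
\noindent\textbf{Divergence theorem.} For every Lipschitz vector field $Y$ on $M$,
\begin{equation}\label{eq:GG}
\int_E\dv Y=\int_{\partial^*E}\langle Y,\nu_E\rangle\,d\cH^n .
\end{equation}

\noindent\textbf{Relative isoperimetric inequality.} If $U\subset M$ is open and connected with smooth boundary, there is a constant $C_U$ such that, for all $E$ of finite perimeter,
\begin{equation}\label{eq:rel}
\min\{|U\cap E|,\,|U\setminus E|\}\le C_U\,\cH^n(U\cap\partial^*E).
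\end{equation}
This is the $L^1$ Poincar\'e inequality in $BV(U)$, applied to the indicator function $\mathbf 1_E$.

\section{Constructing the manifolds}\label{sec:constr}

\subsection{The background metric}

Fix integers $m\ge4$ and $k\ge0$, and let $n+1=2m+k$. For $(x,y,z)\in\R^m\times\R^m\times\R^{k+1}$ put $r=\sqrt{|x|^2+|y|^2}$. Let $\beta$ be one of the following smooth functions on $[0,\infty)$:
\begin{itemize}
\item[(a)] $\beta(r)=r^2$;
\item[(b)] a function with $\beta=0$ on $[0,\frac12]$, $\beta'>0$ on $(\frac12,\infty)$ and $\beta(1)=1$.
\end{itemize}
Theorem~\ref{thm:main} needs only case (a), with $m=4$ and $k=0$. The set
\[
M:=\{\beta(r)+|z|^2=1\}
\]
is a smooth closed hypersurface. We give it the induced metric $h$, and \emph{every metric quantity without a subscript refers to $h$}. In case (a), $M$ is the round sphere. In case (b), it is a sphere flattened so that $M\cap\{r<\frac12\}=\B^{2m}(\frac12)\times\Sph^k$. In $M$ we set
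\[
\Omega:=\{|x|<|y|\},\qquad \Sigma:=\partial\Omega=\{|x|=|y|\},\qquad Z:=\{r=0\}=\{0\}\times\Sph^k .
\]
The hypersurface $\Sigma\setminus Z$ is smooth, and near $Z$ the map $(x,y,z/|z|)$ identifies $\Sigma$ with $\Cone^{m-1,m-1}\times\Sph^k$. In particular $\cH^n(Z)=0$ and $\Per(\Omega)=\cH^n(\Sigma)<\infty$.

On $M\setminus Z$ define the angle $t\in[-\frac\pi4,\frac\pi4]$ by $|x|=r\sin(\frac\pi4+t)$ and $|y|=r\cos(\frac\pi4+t)$, so that $\Omega=\{t<0\}$. There $h$ is the sum of $r^2g_S$, on the sphere $\Sph^{2m-1}$ of directions $(x,y)/r$, and a metric in the variables $(r,z)$. On $\Sph^{2m-1}$ the function $t$ has unit gradient, and its level sets are products of two spheres with area element proportional to $\cos^{m-1}2t$. Hence $|\nabla r|\le1$ and, where $|t|<\frac\pi4$,
\begin{equation}\label{eq:t}
|\nabla t|=\frac1r,\qquad \langle\nabla t,\nabla r\rangle=0,\qquad \Delta t=-\frac{2(m-1)\tan 2t}{r^2}.
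\end{equation}
We have $r\Delta r=2m-1-(n+1)r^2$ in case (a), and $r\Delta r=2m-1$ on $\{0<r\le\frac12\}$ in case (b). So in both cases
\begin{equation}\label{eq:r}
r\Delta r\ \text{ extends continuously to $M$ and equals $2m-1$ where $\beta(r)=0$.}
\end{equation}

\subsection{The conformal factor}

Define
\[
f:=\frac{\beta(r)}{r^2}\big(|x|^2-|y|^2\big)=\beta(r)\sin2t,\qquad g_\lambda:=(1+\lambda f^2)\,h\quad(\lambda>0).
\]
The function $f$ is smooth on $M$, vanishes on $\Sigma$ and satisfies $|f|\le1$. Exchanging $x$ and $y$ is an isometry of $g_\lambda$, so $|\Omega|_{g_\lambda}=|M|_{g_\lambda}/2$. The area element of $g_\lambda$ is $(1+\lambda f^2)^{n/2}d\cH^n$, so
\begin{equation}\label{eq:per}
\Per_{g_\lambda}(\Omega)=\Per(\Omega),\qquad \Per_{g_\lambda}(E)\ge\Per(E)+\lambda Q(E),\qquad Q(E):=\int_{\partial^*E}f^2\,d\cH^n .
\end{equation}

For $0<\e<1$, \emph{the sets $\{f>\e\}$ and $\{f<-\e\}$ are connected and have smooth boundary}. Indeed, a critical point of $f$ with $f>0$ must have $t=\frac\pi4$ and $\nabla r=0$, that is, $y=0$ and $z=0$. These points form a connected sphere $\Sph^{m-1}$ on which $f=1$. Thus $\e$ is a regular value, and every component of $\{f>\e\}$ meets this sphere, since it contains a local maximum of $f$. The other set is symmetric to this one.

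\section{Proof of the main Theorem~\ref{thm:main}}\label{sec:main}

\begin{Theorem}\label{thm:min}
Let $M$, $\Omega$ and $g_\lambda$ be as in Section~\ref{sec:constr}. For all large $\lambda$, every set $E$ with $|E|_{g_\lambda}=|M|_{g_\lambda}/2$ and $\Per_{g_\lambda}(E)\le\Per_{g_\lambda}(\Omega)$ agrees with $\Omega$ or with $M\setminus\Omega$ up to a null set.
\end{Theorem}

We first prove an inequality that involves neither $\lambda$ nor the volume constraint.

\begin{Lemma}\label{lem:cal}
There are constants $\delta\in(0,1)$, $C_0>0$ and an integrable function $\theta\ge-C_0$ on $M$, positive almost everywhere on $\{|f|\le\delta/2\}$, such that every set $E$ of finite perimeter satisfies
\begin{equation}\label{eq:cal}
\Per(E)+C_0\,Q(E)\ \ge\ \Per(\Omega)+\int_{E\sd\Omega}\theta .
\end{equation}
\end{Lemma}

\begin{proof}
\textbf{Step 1. The vector field.}
Let $\psi=\frac72t$ for $|t|\le\frac\pi7$ and $\psi=\frac\pi2\sgn t$ otherwise, and put
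\[
X:=\cos\psi\;r\nabla t+\sin\psi\;\nabla r .
\]
Thus $X=\pm\nabla r$ where $|t|\ge\frac\pi7$, and $X$ is locally Lipschitz on $M\setminus Z$. Moreover $|X|\le1$, and $X=\nu_\Omega$ on $\Sigma\setminus Z$. By \eqref{eq:t}, almost everywhere
\[
\dv X=\frac{r\Delta r-q}{r}\,\sin\psi,\qquad
q:=\begin{cases}\dfrac72+2(m-1)\dfrac{\tan2t}{\tan\psi}&\text{if }0<|t|<\frac\pi7,\\[2mm] 0&\text{otherwise.}\end{cases}
\]
Since $\tan$ is convex on $[0,\frac\pi2)$, the quotient of tangents lies in $(0,\frac47]$. As $m\ge4$, this gives
\[
0\le q\le\frac72+\frac{8(m-1)}7=2m-1-\frac{12m-47}{14}\le 2m-1-\frac1{14}.
\]
By \eqref{eq:r} and compactness, there is $\delta\in(0,1)$ such that $r\Delta r>q$ on $\{\beta<\delta\}$.

\smallskip
\textbf{Step 2. A weight corrects the sign near $\Sigma$.}
For $\mu>0$ to be chosen, let $Y:=e^{\mu f^2}X$ and $\theta:=\sgn(t)\dv Y$. Then
\begin{align}
e^{-\mu f^2}\theta&=\frac{r\Delta r-q}{r}\,|\sin\psi|+2\mu|f|\,\langle X,\nabla f\rangle,\label{eq:theta}\\
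\langle X,\nabla f\rangle&=\frac{2\beta}{r}\cos\psi\cos2t+\beta'\,|\nabla r|^2\sin\psi\sin2t.\label{eq:Xf}
\end{align}
In particular $\theta=O(1/r)$ is integrable. Both terms in \eqref{eq:Xf} are non-negative, so $\theta>0$ almost everywhere on $\{\beta<\delta\}$.

The compact set $\{\beta\ge\delta\}$ misses $Z$, and on it $|\sin\psi|\le\frac72|t|\le\frac7{2\delta}|f|$. So there the first term on the right of \eqref{eq:theta} is at least $-C|f|$, with $C>0$ independent of $\mu$. If also $|t|\le\frac\pi8$, then \eqref{eq:Xf} and $r\le1$ give $\langle X,\nabla f\rangle\ge c:=2\delta\cos\frac{7\pi}{16}\cos\frac\pi4>0$. Fix $\mu:=C/c$ and $C_0:=(1+C)e^\mu$. Then, almost everywhere, $\theta\ge-C_0$, and $\theta>0$ outside the set $\{\beta\ge\delta,\ |t|>\frac\pi8\}$. On this last set $|f|>\delta/2$.

\smallskip
\textbf{Step 3. Integration.}
Apply \eqref{eq:GG} to $\eta_sY$, where $\eta_s=\min\{1,(r/s-1)^+\}$, and let $s\to0$. Since $Y$ is bounded and $\int_M|\nabla\eta_s|=O(s^{2m-1})$, formula \eqref{eq:GG} holds for $Y$ itself. Now $|Y|\le e^{\mu f^2}\le1+C_0f^2$ by convexity of the exponential, and $Y=\nu_\Omega$ on $\Sigma\setminus Z$. Therefore
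\[
\Per(E)+C_0\,Q(E)-\Per(\Omega)\ge\int_E\dv Y-\int_\Omega\dv Y=\int_{E\sd\Omega}\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
\textbf{Step 1. The constants.}
Let $v_\lambda(S):=|S|_{g_\lambda}/|M|_{g_\lambda}$ and $I:=\int_M|f|^{n+1}$. The density of $v_\lambda$ with respect to the volume of $h$ is at most $(\lambda^{-1}+f^2)^{(n+1)/2}/I$. Put $A:=2^{(n+1)/2}/I$, fix $\e\in(0,\delta/2)$ with $A\e^{n+1}|M|\le\frac14$, and let $K:=\{|f|>\e\}$. If $\lambda\ge\e^{-2}$, the density is at most $A$ on $K$ and at most $A\e^{n+1}$ off $K$. So every measurable set $S$ satisfies
\begin{equation}\label{eq:vol}
v_\lambda(S)\le\tfrac14+A\,|S\cap K| .
\end{equation}

One component of $K$ lies in $\Omega$ and the other in $M\setminus\Omega$. Apply \eqref{eq:rel} to both, and use $f^2>\e^2$ on $K$. This gives a constant $C_1>0$, independent of $\lambda$, such that for every $E$ of finite perimeter
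\begin{equation}\label{eq:G}
|(E\sd G)\cap K|\le C_1\,Q(E)\qquad\text{for some }G\in\{\emptyset,\ \Omega,\ M\setminus\Omega,\ M\}.
\end{equation}
We take any
\[
\lambda>\max\big\{\e^{-2},\ 4AC_1\Per(\Omega),\ C_0+C_0C_1\big\}.
\]

\textbf{Step 2. The volume constraint determines $G$.}
Let $E$ be as in the theorem. By \eqref{eq:per},
\begin{equation}\label{eq:comp}
\Per(E)+\lambda Q(E)\le\Per(\Omega).
\end{equation}
Hence \eqref{eq:vol} and \eqref{eq:G} give $v_\lambda(E\sd G)\le\frac14+AC_1\Per(\Omega)/\lambda<\frac12$. Since $v_\lambda(E)=\frac12$, the set $G$ is neither $\emptyset$ nor $M$. Replacing $E$ by its complement if necessary, we may assume that $G=\Omega$.

\smallskip
\textbf{Step 3. Conclusion.}
Using \eqref{eq:comp}, \eqref{eq:cal} and \eqref{eq:G} in turn, we get
\[
0\ \ge\ \int_{E\sd\Omega}\theta+(\lambda-C_0)\,Q(E)\ \ge\ \int_{E\sd\Omega}\Big(\theta+\frac{\lambda-C_0}{C_1}\,\mathbf 1_K\Big).
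\]
The last integrand is positive almost everywhere: off $K$ because $\e<\delta/2$, and on $K$ because $\theta\ge-C_0$ and $\lambda-C_0>C_0C_1$. Thus $|E\sd\Omega|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take case (a) with $m=4$ and $k=0$, so that $M=\Sph^8$ and $f=|x|^2-|y|^2$. By Theorem~\ref{thm:min}, $\Omega$ is the unique isoperimetric region of half volume. Its boundary is smooth away from the two points $(0,0,\pm1)$. Near each of them, $(x,y)$ is a chart in which $g_\lambda$ is Euclidean at the origin and $\Omega$ is the dilation invariant set $\{|x|<|y|\}$. So every blow-up of $\partial\Omega$ there is $\Cone^{3,3}$. This cone is not a hyperplane, so both points are singular.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}

Take case (b) with $m=p+1$ and $k=n-2p-1$. By Theorem~\ref{thm:min}, for large $\lambda$ the set $\Omega$ is the unique isoperimetric region of half volume in $(M,g_\lambda)$. On
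\[
N:=M\cap\{r<\tfrac12\}=\B^{2p+2}(\tfrac12)\times\Sph^k
\]
we have $f=0$. So there $g_\lambda=g_{eucl}+g_S$, and $\partial\Omega$ coincides with $\Cone^{p,p}\times\Sph^k$. Hence $\Sing(\partial\Omega)=Z$. Since $g_\lambda\ge h$, the $g_\lambda$-distance to $Z$ is at least $r$ everywhere, and it equals $r$ on $N$. Thus $N$ is the $\frac12$-neighborhood of $Z$.

It remains to obtain a single singular point when $k=0$. The map $(x,y,z)\mapsto(-x,-y,-z)$ is an isometric involution of $(M,g_\lambda)$ without fixed points. It preserves $\Omega$ and exchanges the two balls that make up $N$. A set of half volume in the quotient $\R\mathrm P^{n+1}$ lifts to a set of half volume in $M$ with twice the perimeter. So the image of $\Omega$ is the unique isoperimetric region of half volume in the quotient, and it has one singular point, with the required neighborhood. (This quotient is not orientable; all our other examples are spheres.) \qed

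\section{Open problems}

The argument leaves two questions about analytic metrics unanswered.

\smallskip
\noindent\textbf{1. Non-zero mean curvature.} Our boundaries are minimal, and the examples of \cite{MN2} are built with cut-off functions. Can a singular isoperimetric boundary in a closed real analytic manifold have non-zero mean curvature?

\smallskip
\noindent\textbf{2. Other tangent cones.} Lemma~\ref{lem:cal} depends on the explicit formula for $\Delta t$ in \eqref{eq:t}. Which area-minimizing hypercones occur as tangent cones of isoperimetric boundaries in closed real analytic manifolds?

\end{document}
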